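\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[The Giacomini--Neukirch conjecture]
{The Giacomini--Neukirch conjecture and algebraic approximation
of limit cycles of symmetric Li\'enard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Li\'enard system, van der Pol equation, limit cycle,
amplitude, Loewner equation, moments}

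\begin{document}

\begin{abstract}
Giacomini and Neukirch attached a sequence of polynomials to the
Li\'enard system $\dot x=y-F(x)$, $\dot y=-x$, where $F$ is an odd
polynomial, and conjectured that their positive roots detect the limit
cycles. We prove this for every such $F$ and all sufficiently large
orders. Each limit cycle of odd multiplicity produces exactly one root,
each limit cycle of even multiplicity produces exactly two, and there
are no other positive roots. The roots converge to the amplitudes, and
the associated algebraic curves converge to the cycles.
For the van der Pol equation with any $\mu>0$, and for the classical
family of symmetric systems containing it, there is exactly one positive
root at every order, and these roots increase strictly to the amplitude.
The proofs identify the polynomials with the moments of a probability
measure generated by a Loewner equation.
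\end{abstract}

\maketitle

\section{Introduction}

The Li\'enard system
\begin{equation}\label{sys}
    \dot x=y-F(x),\qquad \dot y=-g(x)
\end{equation}
is a basic model of self-excited oscillation. Throughout this paper it
is \emph{symmetric}: $F,g\in C^1(\mathbb R)$ are odd and $g(x)>0$ for
$x>0$. We write $G(x)=\int_0^xg$. Two central questions are how many
limit cycles the system has and where they lie. The position of a cycle
is determined by its amplitude, the largest value of $x$ on it.

For $g(x)=x$ and polynomial $F$, the first question goes back to
Lins Neto, de Melo, and Pugh \cite{LMP}. Sharp answers are available in
low degree. For odd $F$, Rychkov \cite{Ry} treated degree five and
Feng \cite{Feng} recently treated degree seven; the general quintic case
is settled in \cite{OAI}.
The second question has been studied above all for the van der Pol
equation,
\begin{equation}\label{vdp}
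    F(x)=\mu\Bigl(\frac{x^3}{3}-x\Bigr),\qquad g(x)=x,\qquad \mu>0.
\end{equation}
Upper bounds for its amplitude were obtained by Yang and Zeng \cite{YZ},
Cao and Liu \cite{CL}, and Turner, McClintock, and Stefanovska
\cite{TMS}. Liu and Zhuang \cite{LZ} proved that the amplitude always
exceeds $2$.

In 1997, Giacomini and Neukirch \cite{GN1,GN2} proposed an algebraic
method for both questions, which needs no small or large parameter.
For $k\ge1$, let $H_k(x,y)$ be the polynomial of degree $k$ in $y$ such
that $H_k(0,y)=y^k$ and the derivative of $H_k$ along \eqref{sys}
depends only on $x$. The latter condition reads
\begin{equation}\label{def:H}
    \partial_xH_k(x,y)=g(x)\,
    \frac{\partial_yH_k(x,y)-\partial_yH_k(x,F(x))}{y-F(x)}.
\end{equation}
The right-hand side lowers the degree in $y$ by two, so the coefficients
of $H_k$ are uniquely determined by successive integrations. We have
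$H_k(-x,-y)=(-1)^kH_k(x,y)$ and
\begin{equation}\label{def:P}
    \dot H_{2n}=-2n\,g(x)P_n(x),\qquad
    P_n(x):=\frac1{2n}\,\partial_yH_{2n}(x,F(x)).
\end{equation}
The functions $P_n$ are odd, and they are polynomials when $F$ and $g$
are. For example, $P_1=F$ and $P_2=F^3+2FG+\int_0^xgF$.

Integration of \eqref{def:P} over a period shows that $P_n$ changes sign
between $0$ and the amplitude of any cycle. This is how \cite{LZ}
handles the range $1\le\mu\le12$, by certifying the sign of $P_{88}$.
The computations in \cite{GN1} suggested much more: the positive roots
of $P_n$ appeared to converge to the amplitudes of all the limit cycles,
and suitable level curves of $H_{2n}$ to the cycles themselves.
They led to the following conjecture.

\begin{conjecture}[Giacomini--Neukirch]\label{conj}
Let $g(x)=x$ and let $F$ be an odd polynomial. Let $l$ be the number of
limit cycles and $r_n$ the number of positive roots of $P_n$ of odd
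multiplicity. Then $l\le r_n$, and $r_n-r_{n'}$ is a nonnegative even
integer for $n'>n$.
\end{conjecture}

Llibre, Pizarro, and Ponce \cite{LPP} gave examples casting doubt on
this formulation and proposed a modified one. Indeed, the conjecture can
fail at low order; see Remark~\ref{rmk:low}. Our principal result proves
it for all large orders, with no hypothesis on $F$ or on the cycles, and
determines $r_n$ exactly.

\begin{thm}\label{thm:count}
Let $g(x)=x$ and let $F$ be a nonzero odd polynomial. Let $l_1$ and
$l_2$ be the numbers of limit cycles of \eqref{sys} of odd and of even
multiplicity. For all sufficiently large $n$, the polynomial $P_n$ has
exactly $l_1+2l_2$ positive roots, and they are simple. More precisely,
for a limit cycle of amplitude $A$ the following hold.
\begin{itemize}
\item If its multiplicity is odd, exactly one root tends to $A$, from
below. If it is even, exactly two roots tend to $A$, one from each side.
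In both cases the error is $\mathcal O(1/n)$.
\item If the cycle is hyperbolic, the root equals
$A-C/n+\mathcal O(n^{-2})$, where $C>0$ is given by \eqref{def:C}.
\end{itemize}
\end{thm}

In particular, if all limit cycles are hyperbolic, their number
\emph{equals} the number of positive roots of $P_n$ for large $n$.
The threshold for $n$ depends on $F$ and is not made effective here, so
no bound in terms of $\deg F$ follows.

The cycles themselves are recovered as well. When $x_n$ is a root of
$P_n$, the curves below are those drawn in \cite{GN1}.

\begin{thm}\label{thm:curves}
Let $\Gamma$ be a periodic orbit of \eqref{sys} with amplitude $A$, and
let $x_n\to A$. Then the curves
$H_{2n}(x,y)=H_{2n}(x_n,F(x_n))$
converge to $\Gamma$ in the Hausdorff metric.
\end{thm}

For the van der Pol equation, it was observed in \cite{GN1} that $P_n$
seems to have a single positive root, which moves monotonically towards
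the amplitude. Cao and Liu conjectured that the lower and upper bounds
given by their related recursion converge monotonically to the amplitude
for each $\mu>0$; see \cite[Conjecture~1]{CL} and the account in
\cite{LZ}. We treat these questions under the classical hypothesis used
in \cite{LZ}.
\begin{itemize}
\item[(H1)] $F'(0)<0$, the only positive zero of $F'$ is $a$, and
$F(x)\to+\infty$ as $x\to+\infty$.
\end{itemize}
Under (H1), $F$ has a unique positive zero $b>a$, and it is well known
that \eqref{sys} has exactly one periodic orbit; see \cite{LS} and
\cite[Theorem~1.2]{LZ}. The next result holds at every order.

\begin{thm}\label{thm:lower}
Assume (H1), and let $A$ be the amplitude of the limit cycle. Each $P_n$
has exactly one positive zero $A_n$. This zero is simple, and
\[
    b=A_1<A_2<A_3<\cdots,\qquad \lim_{n\to\infty}A_n=A.
\]
\end{thm}

Upper bounds come from
\[
    Q_n(x):=\int_0^xg(s)P_n(s)\dd s
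\]
and require one more hypothesis.
\begin{itemize}
\item[(H2)] $F'/g$ is nondecreasing on $(a,+\infty)$, and
$G(+\infty)=+\infty$.
\end{itemize}

\begin{thm}\label{thm:upper}
Assume (H1) and (H2). Each $Q_n$ has exactly one positive zero $B_n$,
and $A<B_n\to A$. If $F$ and $g$ are real analytic, then
\[
    A_n=A-\frac Cn+\mathcal O(n^{-2}),\qquad
    B_n=A+\frac Cn+\mathcal O(n^{-2})
\]
with the same $C>0$, and $B_{n+1}<B_n$ for all sufficiently large $n$.
\end{thm}

For \eqref{vdp}, $B_1=\sqrt5$ is the bound of \cite{YZ}, and the
inequality $A<B_n$ is in the spirit of \cite{YZ,CL}.
Theorems~\ref{thm:lower} and \ref{thm:upper} establish for $A_n$ and
$B_n$ the behavior predicted by Cao and Liu, with one reservation:
the monotonicity of $B_n$ is proved only for large $n$.
They also show that a sign certificate of the kind found in \cite{LZ}
always exists.

\begin{cor}\label{cor}
Let $A(\mu)$ be the amplitude for \eqref{vdp}, let
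$I\subset(0,+\infty)$ be compact, and let $c>0$. Then $A(\mu)>c$ for all
$\mu\in I$ if and only if, for some $n$, we have $P_n(x)<0$ for all
$(x,\mu)\in(0,c]\times I$.
\end{cor}

The unimodality of $A(\mu)$, conjectured in \cite{LZ}, is not addressed
here.

The proofs start from the observation that the orbit equation of
\eqref{sys}, taken with complex initial data, is a chordal Loewner
equation driven by $F$, and that the $H_k$ are its Faber polynomials.
Faber polynomials are classical \cite{Du}, and the description of
Loewner flows by Cauchy transforms of probability measures is also known
\cite{Ba}. We are not aware of an earlier application of these tools to
the present problem. They show that $P_n(x)$ is the moment of order
$2n-1$ of a probability measure whose support ends at the two
$y$-intercepts of the orbit through $(x,F(x))$. High odd moments
therefore detect which intercept is larger in absolute value.
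Labelling orbit arcs by their turning points is standard; see, for
example, \cite{Feng}.

Section~\ref{sec:moments} develops the moment representation.
Section~\ref{sec:general} proves Theorems~\ref{thm:count} and
\ref{thm:curves}. Section~\ref{sec:vdp} establishes an inequality
between consecutive $P_n$ and deduces the remaining results.

\section{The moment representation}\label{sec:moments}

From now on $N=2n$. By symmetry it suffices to work with $x\ge0$.

Whenever an orbit meets the nullcline $y=F(x)$ in $x>0$, its abscissa
has a strict maximum. Moreover, on bounded $x$-intervals,
$\mathrm dy/\mathrm dx$ is bounded for large $|y|$. Hence, for $x>0$, the
orbit through $(x,F(x))$ contains two monotone graphs
\[
    \gamma_-(s;x)<F(s)<\gamma_+(s;x),\qquad 0<s<x,
\]
with finite limits $y_\pm(x):=\gamma_\pm(0^+;x)$. These satisfy
$y_-\le0\le y_+$. Put $y_\pm(0)=0$ and
\[
    D:=y_++y_-,\qquad \rho:=\max\{y_+,-y_-\}.
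\]
Where $y_\pm\neq0$, the corresponding graph crosses the $y$-axis
transversally. There $y_\pm$ is of class $C^1$, it is analytic if $F$
and $g$ are, and
\[
    \beta_\pm:=y_\pm'/y_\pm>0.
\]

Let $h(x,w)$ be the solution of the orbit equation
\begin{equation}\label{loewner}
    \partial_xh=-\frac{g(x)}{h-F(x)},\qquad h(0,w)=w .
\end{equation}
The distance between two real solutions on the same side of the
nullcline increases with $x$. Comparison with $\gamma_\pm$ thus shows
that, for real $w\ne0$, the solution exists on $[0,x]$ without meeting
the nullcline if and only if $w\notin[y_-(x),y_+(x)]$. Consequently
$|y_\pm|$ are nondecreasing and upper semicontinuous. Being $C^1$ where
they are nonzero, they are continuous. By continuous dependence for
\eqref{sys},
\begin{equation}\label{bijection}
    h(x,\cdot)\ \text{maps}\ (y_+(x),+\infty)\ \text{increasingly onto}\
    (F(x),+\infty)\quad\text{if } y_+(x)>0,
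\end{equation}
and the analogous statement holds for $y_-$.

If $\im w>0$, then $\partial_x\im h=g\im h/|h-F|^2\ge0$, so the solution
exists for all $x\ge0$ and stays in the upper half-plane. Therefore
$h(x,\cdot)$ is holomorphic on $\mathbb C\setminus[y_-(x),y_+(x)]$, and
$h=w+\mathcal O(1/w)$ at infinity.

We use the following classical facts \cite[Chapter~3]{Ak}. Let $T$ be
holomorphic in the upper half-plane, with $\im T<0$ and $wT(w)\to1$ as
$w\to i\infty$. Then $T(w)=\int(w-t)^{-1}\dd\lambda(t)$ for a unique
probability measure $\lambda$, which is the weak limit of
$-\pi^{-1}\im T(t+i\varepsilon)\dd t$ as $\varepsilon\to0^+$. In
particular, $\supp\lambda$ is the complement of the largest open subset
of $\mathbb R$ across which $T$ continues holomorphically with real
values.

Hence, for $x\ge0$ and $y\in\mathbb R$, there is a compactly supported
probability measure $\nu_{x,y}$, weakly continuous in $(x,y)$, such that
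\[
    \frac1{h(x,w)-y}=\int\frac{\mathrm d\nu_{x,y}(t)}{w-t}.
\]
Define
\[
    \nu_x:=\nu_{x,F(x)},\qquad
    S(x,w):=\frac1{h(x,w)-F(x)},\qquad
    m_k(x):=\int t^k\dd\nu_x(t).
\]
Integration of \eqref{loewner} gives
\begin{equation}\label{sigma}
    h(x,w)=w-\int\frac{\mathrm d\sigma_x(t)}{w-t},\qquad
    \sigma_x:=\int_0^xg(s)\,\nu_s\dd s .
\end{equation}
We expand the identities $S\cdot(h-F)=1$ and
$\partial_xS=F'S^2+gS^3$ at $w=\infty$ and obtain $m_0=1$ and
\begin{align}
    m_{k+1}&=Fm_k+\sum_{i+j=k-1}m_i\int_0^xg\,m_j,\label{rec}\\
    m_k'&=F'\sum_{i+j=k-1}m_im_j+g\sum_{i+j+r=k-2}m_im_jm_r.\label{der}
\end{align}
In particular, $\nu_x$ has mean $F(x)$ and variance $G(x)$.

\begin{prop}\label{prop:moments}
For $x>0$, we have
\[
    P_n(x)=\int t^{N-1}\dd\nu_x(t),\qquad
    Q_n(x)=\int t^{N-1}\dd\sigma_x(t).
\]
Both measures are carried by $[y_-(x),y_+(x)]$, and each nonzero
endpoint of this interval belongs to $\supp\nu_x$.
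\end{prop}

\begin{proof}
Consider the expansion at infinity
\begin{equation}\label{faber}
    -\log\frac{h(x,w)-y}{w}=\sum_{k\ge1}\frac{H_k(x,y)}{k\,w^k},
\end{equation}
regarded for the moment as the definition of $H_k$. Each coefficient is
a polynomial of degree $k$ in $y$, and $H_k(0,y)=y^k$. By
\eqref{loewner}, the derivative of the left-hand side along \eqref{sys}
is
\[
    -\frac{1}{h-y}\Bigl(-\frac{g\,(y-F)}{h-F}+g\Bigr)=-gS .
\]
Hence $\dot H_k=-k\,g\,m_{k-1}$ depends only on $x$. By uniqueness, these
are the functions defined by \eqref{def:H}, and $P_n=m_{N-1}$. The
formula for $Q_n$ follows.

The function $S(x,\cdot)$ is holomorphic and real at real points outside
$[y_-(x),y_+(x)]$. By \eqref{bijection}, it is unbounded at each nonzero
endpoint. This proves the assertions on $\nu_x$. The assertion on
$\sigma_x$ follows from the monotonicity of $y_\pm$.
\end{proof}

\begin{lem}\label{lem:sign}
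Let $x_0>0$ and $D(x_0)\ne0$. There is a neighborhood of $x_0$ on which
$P_n$ has the sign of $D(x_0)$ for all large $n$. Also $Q_n(x_0)$ has
this sign for all large $n$.
\end{lem}

\begin{proof}
We treat $D(x_0)>0$, the other case being symmetric. Choose
$|y_-(x_0)|<t_1<t_2<y_+(x_0)$. By Proposition~\ref{prop:moments} and
weak continuity, there is $c>0$ such that, for $x$ near $x_0$,
\[
    \supp\nu_x\subset[-t_1,+\infty),\qquad \nu_x\bigl((t_2,+\infty)\bigr)\ge c.
\]
Thus $P_n(x)\ge c\,t_2^{N-1}-t_1^{N-1}$, which is positive for large $n$.
The measure $\sigma_{x_0}$ is also carried by $[-t_1,+\infty)$ and gives
positive mass to $(t_2,+\infty)$, so the same argument applies to it.
\end{proof}

Finally, we recall how $D$ describes the periodic orbits. Since $\nu_x$
has positive variance, $y_-(x)<y_+(x)$ for $x>0$. Hence $D(A)=0$ implies
$y_\pm(A)\ne0$, and the arc through $(A,F(A))$ forms a periodic orbit
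together with its central image. Conversely, every periodic orbit
surrounds the origin. It cannot lie strictly inside or strictly outside
its central image, so it is symmetric, and its amplitude is a zero of
$D$.

The return map of the positive $y$-axis is $\Pi\circ\Pi$, where
$\Pi(y_+(x))=-y_-(x)$ and $\Pi'>0$. Therefore, in the analytic case, the
multiplicity of the cycle is the order of vanishing at $A$ of $D$, or
equivalently of
\[
    \ell:=\log\frac{y_+}{|y_-|}.
\]
Note that $\ell'=\beta_+-\beta_-$.

\section{Results for symmetric Li\'enard systems}\label{sec:general}

Lemma~\ref{lem:sign} confines the roots of $P_n$ to small neighborhoods
of the amplitudes. To count them there, we determine $\nu_x$ near the two
ends of its support. The essential point is that the same kernel appears
at both ends.

\begin{lem}\label{lem:local}
Assume that $F$ and $g$ are real analytic and that $D(A)=0$. There are
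$s_0>0$, a compact interval $J$ centered at $A$, an analytic function
$K(x,s)$ with $K(x,0)>0$, and a positive constant $Y_0<\min_J|y_\pm|$
such that, for $x\in J$,
\begin{equation}\label{abel}
    P_n(x)=\int_0^{s_0}K(x,s)\,\phi_N(x-s)\,\frac{\mathrm ds}{\sqrt s}+E_n(x),
    \qquad \phi_N:=\beta_+y_+^N-\beta_-y_-^N,
\end{equation}
where $\|E_n\|_{C^1(J)}=\mathcal O(Y_0^N)$.
\end{lem}

\begin{proof}
For $\xi$ near $A$, the orbit through $(\xi,F(\xi))$ is locally an
analytic graph over the $y$-axis,
\[
    x=\xi-\frac{(y-F(\xi))^2}{2g(\xi)}\bigl(1+\mathcal O(y-F(\xi))\bigr).
\]
It can therefore be parametrized by
\[
    x=\xi-\tau^2,\qquad y-F(x)=\tau\,U(\xi,\tau),
\]
where $U$ is real analytic near $(A,0)$ and $U(\xi,0)=\sqrt{2g(\xi)}$.
For real $x<\xi$ near $A$, this gives
\begin{equation}\label{edge}
    S\bigl(x,y_\pm(\xi)\bigr)=\frac1{\tau\,U(\xi,\tau)},\qquad
    \tau=\pm\sqrt{\xi-x}.
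\end{equation}
The maps $y_\pm$ are univalent on a small complex disc centered at $A$
and are real exactly on its real diameter. By the identity theorem,
\eqref{edge} holds on this disc slit along $(-\infty,x]$.

The point $y_+(\xi)$ lies in the upper half-plane when $\im\xi>0$, and
$y_-(\xi)$ does so when $\im\xi<0$. In both cases, as $\xi$ tends to a
real point $x-s<x$, we have $\tau\to i\sqrt s$. Thus the density of
$\nu_x$ has the same value at the two points $y_\pm(x-s)$, namely
\[
    \frac{K(x,s)}{\sqrt s},\qquad
    K(x,s):=\frac1\pi\re\frac1{U(x-s,i\sqrt s)}.
\]
The function $K$ is even in $\sqrt s$, hence analytic in $(x,s)$, and
$K(x,0)>0$. There is no atom at $y_\pm(x)$, because the singularity in
\eqref{edge} has order $1/2$. Fix $s_0>0$ so that this description is
valid for $|x-A|\le s_0$ and $0<s\le s_0$.

Put $Y=y_+(A)$, and choose $\varepsilon>0$ with
$\rho(A-s_0/2)<Y-2\varepsilon$. Choose $J\subset(A-s_0/2,A+s_0/2)$ so
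small that $|y_\pm|>Y-\varepsilon/2$ on $J$. Let $\chi$ be a smooth even
function which vanishes for $|t|\le Y-2\varepsilon$ and equals $1$ for
$|t|\ge Y-\varepsilon$. We compute $\int\chi\,t^{N-1}\dd\nu_x$ by the
substitutions $t=y_\pm(x-s)$. The result is the integral in \eqref{abel}
with the factors $\chi(y_\pm)$ inserted into the two terms of $\phi_N$.
Removing these factors changes it by
$\mathcal O(N(Y-\varepsilon)^N)$ in $C^1(J)$.

It remains to estimate $\int\varphi\dd\nu_x$ for
$\varphi=(1-\chi)t^{N-1}$. In terms of divided differences, \eqref{der}
states that
\[
    \frac{\mathrm d}{\mathrm dx}\int\varphi\dd\nu_x
    =F'(x)\int\varphi[t_1,t_2]\dd\nu_x^{\otimes2}
    +g(x)\int\varphi[t_1,t_2,t_3]\dd\nu_x^{\otimes3}
\]
for polynomials $\varphi$. By approximation, this holds for all
$\varphi\in C^2$. Hence the remaining term is
$\mathcal O(N^2(Y-\varepsilon)^N)$ in $C^1(J)$, and we may take
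$Y_0=Y-\varepsilon/2$.
\end{proof}

We first apply \eqref{abel} to a hyperbolic cycle.

\begin{lem}\label{lem:hyp}
In the setting of Lemma~\ref{lem:local}, assume that $\ell'(A)\ne0$, and
put
\begin{equation}\label{def:C}
    C:=\frac{\log\beta_+(A)-\log\beta_-(A)}{4\bigl(\beta_+(A)-\beta_-(A)\bigr)}>0.
\end{equation}
For large $n$, each of $P_n$ and $Q_n$ has exactly one zero in a fixed
neighborhood of $A$. These zeros are simple and equal, respectively,
\[
    A-\frac Cn+\frac{C_1}{n^2}+\mathcal O(n^{-3}),\qquad
    A+\frac Cn+\frac{C_2}{n^2}+\mathcal O(n^{-3})
\]
for some constants $C_1$ and $C_2$.
\end{lem}

\begin{proof}
In the two terms of \eqref{abel}, take $\log|y_\pm(x)/y_\pm(x-s)|$ as the
variable of integration and apply Watson's lemma. After absorbing $E_n$,
we obtain
\begin{equation}\label{watson}
    P_n=N^{-1/2}\bigl(c_+y_+^N-c_-y_-^N\bigr).
\end{equation}
Here $c_\pm=c_\pm(x,N)$ have asymptotic expansions in powers of $1/N$,
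valid in $C^1(J)$, with analytic coefficients and leading terms
$K(x,0)\sqrt{\pi\beta_\pm(x)}$. The zeros of $P_n$ in $J$ solve
\[
    \ell(x)+\frac1N\log\frac{c_+(x,N)}{c_-(x,N)}=0.
\]
Since $\ell(A)=0$ and $\ell'(A)=\beta_+(A)-\beta_-(A)\neq0$, the
assertions on $P_n$ follow from the implicit function theorem.

Let $x_0$ be the left endpoint of $J$. Then
$Q_n(x_0)=\mathcal O(\rho(x_0)^N)$, which is exponentially smaller than
$|y_\pm(x)|^N$ for $x$ close to $A$. We multiply \eqref{watson} by $g$,
integrate from $x_0$, and integrate by parts repeatedly. Near $A$, this
gives
\[
    Q_n=N^{-3/2}\bigl(\tilde c_+y_+^N-\tilde c_-y_-^N\bigr),
\]
where $\tilde c_\pm$ have expansions of the same kind, with leading terms
$g(x)K(x,0)\sqrt{\pi/\beta_\pm(x)}$. The leading term of
$\log(\tilde c_+/\tilde c_-)$ is opposite to that of $\log(c_+/c_-)$, and
the same argument applies.
\end{proof}

Multiple cycles are governed by the polynomials
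\[
    L_p(z):=\Bigl(1+\frac{\mathrm d}{\mathrm dz}\Bigr)^{1/2}z^p
    =\sum_{j=0}^p\binom{1/2}{j}\frac{p!}{(p-j)!}\,z^{p-j},\qquad p\ge1,
\]
which are Laguerre polynomials up to normalization.

\begin{lem}\label{lem:laguerre}
The polynomial $L_p$ has exactly one negative root. It has no nonnegative
root if $p$ is odd, and exactly one, which is positive, if $p$ is even.
All its real roots are simple.
\end{lem}

\begin{proof}
The leading coefficient of $(-1)^pL_p(-z)$ is positive and all the others
are negative. By Descartes' rule, $L_p$ has exactly one negative root,
which is simple. Comparison of coefficients gives
\[
    \sgn L_p(0)=(-1)^{p-1},\qquad L_p'=pL_{p-1},\qquad
    zL_p''+\bigl(z+\tfrac32-p\bigr)L_p'=pL_p .
\]
We argue by induction, starting from $L_1=z+1/2$. If $p$ is even, then
$L_p(0)<0$ and $L_p'>0$ on $[0,+\infty)$, so there is exactly one
positive root, and it is simple. If $p\ge3$ is odd, the minimum of $L_p$
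on $[0,+\infty)$ is attained at the positive root $z_0$ of $L_{p-1}$.
There $pL_p(z_0)=z_0L_p''(z_0)>0$.
\end{proof}

\begin{lem}\label{lem:multiple}
In the setting of Lemma~\ref{lem:local}, assume that $\ell$ has a zero of
finite order $p\ge2$ at $A$, and put $\beta=\beta_+(A)=\beta_-(A)$. For
large $n$, the zeros of $P_n$ in a fixed neighborhood of $A$ are simple.
They correspond bijectively to the real roots $z$ of $L_p$ and equal
$A+(z+o(1))/(N\beta)$.
\end{lem}

\begin{proof}
Write $\ell(x)=\kappa(x-A)^p(1+\mathcal O(x-A))$ with $\kappa\neq0$, and
shrink $J$ so that $A$ is the only zero of $\ell$ in $J$. Put $Y=y_+(A)$
and
\[
    \Delta_N:=y_+^N-y_-^N=y_-^N\bigl(e^{N\ell}-1\bigr)
    =\sgn(\ell)\,\rho^N\bigl(1-e^{-N|\ell|}\bigr).
\]
Then
\begin{equation}\label{phi}
    \phi_N=\beta_+\Delta_N+\ell'\,y_-^N .
\end{equation}
Below, $c$ and $M$ denote positive constants independent of $n$. Since
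$\beta_\pm>0$, we have $\rho(x-s)\le e^{-cs}\rho(x)$ on the domain of
integration in \eqref{abel}. We proceed in two steps.

\smallskip
(i) \emph{Distances of order $1/N$ from $A$.}
By \eqref{phi},
\[
    \frac{(N\beta)^{p-1}}{\kappa Y^N}\,
    \phi_N\Bigl(A+\frac z{N\beta}\Bigr)
    \longrightarrow e^z\bigl(z^p+pz^{p-1}\bigr)
\]
locally uniformly for complex $z$. We have
$|\Delta_N|\le N|\ell|\rho^N$ and $\Delta_N'=N\phi_N$. Therefore, for
real $z\le0$ in the domain under consideration, the left-hand side and
its $z$-derivative are bounded by $M(1+|z|)^pe^{cz}$. For every
polynomial $\varphi$, Taylor's formula gives
\[
    \int_0^\infty e^{-\tau}\varphi(z-\tau)\frac{\mathrm d\tau}{\sqrt\tau}
    =\sqrt\pi\,\Bigl(1+\frac{\mathrm d}{\mathrm dz}\Bigr)^{-1/2}\varphi(z).
\]
We substitute $s=\tau/(N\beta)$ in \eqref{abel} and use dominated
convergence. This yields
\[
    \frac{(N\beta)^{p-1/2}}{\sqrt\pi\,\kappa\,K(A,0)\,Y^N}\,
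    P_n\Bigl(A+\frac z{N\beta}\Bigr)\longrightarrow e^zL_p(z)
    \qquad\text{in } C^1_{\rm loc}(\mathbb R).
\]
By Lemma~\ref{lem:laguerre}, the assertion holds for zeros with
$N|x-A|$ bounded.

\smallskip
(ii) \emph{There are no other zeros.}
Suppose that, along a subsequence, $P_n(x_n)=0$ with $x_n=A+d_n\in J$ and
$N|d_n|\to\infty$. Lemma~\ref{lem:sign} implies $d_n\to0$. Let
$\xi=x_n-\tau/N$, where $0\le\tau\le Ns_0$. The ratio
$\ell(\xi)/\ell(x_n)$ tends to $1$ for fixed $\tau$, and its absolute
value is at most $M(1+\tau)^p$. For $\theta,t>0$, the quotient
$(1-e^{-\theta t})/(1-e^{-t})$ lies between $1$ and $\theta$. Hence
\[
    \frac{\Delta_N(\xi)}{\Delta_N(x_n)}\longrightarrow e^{-\beta\tau},
    \qquad
    \Bigl|\frac{\Delta_N(\xi)}{\Delta_N(x_n)}\Bigr|\le M(1+\tau)^pe^{-c\tau}.
\]
Furthermore, $|\Delta_N(x_n)|\ge c\,\rho(x_n)^N\min\{1,N|d_n|^p\}$. It
follows that $\sqrt N\,E_n(x_n)/\Delta_N(x_n)\to0$ and that
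\[
    \Bigl|\frac{\ell'(\xi)\,y_-(\xi)^N}{\Delta_N(x_n)}\Bigr|
    \le M(1+\tau)^{p-1}e^{-c\tau}
    \max\Bigl\{|d_n|^{p-1},\frac1{N|d_n|}\Bigr\},
\]
where the maximum tends to zero. Now \eqref{abel} and \eqref{phi} give
\[
    \frac{\sqrt N\,P_n(x_n)}{\Delta_N(x_n)}
    \longrightarrow K(A,0)\sqrt{\pi\beta}\neq0,
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

We first exclude roots near $0$ and near $+\infty$, for all $n$
simultaneously. Choose $x_0>0$ so that $F$ does not vanish on $(0,x_0]$.
By induction in \eqref{rec}, $m_k$ has the sign of $F^k$ on this
interval. Hence no $P_n$ vanishes there, and by \eqref{def:P} no periodic
orbit has amplitude at most $x_0$. If $\deg F=1$, then $x_0$ is arbitrary
and the proof is complete.

Let $\deg F\ge3$. Replacing $F$ by $-F$ changes the sign of $P_n$ and
reflects the phase portrait, with time reversed. We may therefore assume
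that $F(+\infty)=+\infty$. Put $F_*=\min_{x\ge0}F(x)$. As long as a real
solution of \eqref{loewner} satisfies $h<F_*$, we have
$\partial_x(F_*-h)^2\ge-2x$. Thus a solution with $w<F_*-x$ stays below
$F_*$ on $[0,x]$, which shows that $y_-(x)\ge F_*-x$. Consequently, there
is $x_1$ such that $F(x)>|y_-(x)|$ for $x\ge x_1$. Since $\nu_x$ has mean
$F(x)$, Jensen's inequality for the function $\max\{t,0\}^{N-1}$ gives
\[
    P_n(x)\ge F(x)^{N-1}-|y_-(x)|^{N-1}>0,\qquad x\ge x_1 .
\]
Similarly, $D(x)\ge F(x)+y_-(x)>0$ for $x\ge x_1$.

The function $D$ is continuous, and it is analytic near each of its
positive zeros. The set of points near which it vanishes identically is
therefore open and closed in $(0,+\infty)$. This set misses $(0,x_0]$, so
it is empty. Hence $D$ has finitely many positive zeros, each of finite
order, and they are the amplitudes of the limit cycles.

Surround these zeros by disjoint open intervals on which
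Lemma~\ref{lem:hyp} or Lemma~\ref{lem:multiple} applies. By
Lemma~\ref{lem:sign} and compactness, $P_n$ has no root in the rest of
$[x_0,x_1]$ for large $n$. Inside the intervals, the number and position
of the roots are given by Lemmas~\ref{lem:hyp}--\ref{lem:multiple}. This
completes the proof.

\begin{rmk}\label{rmk:low}
The restriction to large $n$ is necessary. Let $g(x)=x$ and
$F=\varepsilon x(x^2-1)\psi(x)$. The usual first-order computation gives,
for fixed $x>0$,
\[
    y_+^2-y_-^2=4\varepsilon\int_0^x
    \frac{s^2(s^2-1)\psi(s)}{\sqrt{x^2-s^2}}\dd s+\mathcal O(\varepsilon^2).
\]
Take a continuous $\psi\ge0$ made of three narrow bumps, so that the
measure $s^2(s^2-1)\psi(s)\dd s$ approximates
$-\delta_{1/2}+\frac12\delta_2+\delta_4$. At $x=1,\,2.1,\,3,\,5$ the
integral then has the signs $-,+,-,+$. These signs persist when $\psi$ is
replaced by an everywhere positive even polynomial that is uniformly
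close to it on $[0,5]$. For small $\varepsilon>0$, the system has at
least three limit cycles, whereas $P_1=F$ has only one positive root.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:curves}}

Put $Y=y_+(A)$, $K_n=H_N(x_n,F(x_n))$, and $e_k(t)=t^k$. We
differentiate \eqref{faber} in $w$ and use \eqref{sigma} to obtain
\[
    H_N(x,y)=\int t^N\dd\nu_{x,y}(t)
    +\iint e_N[s,s,t]\dd\sigma_x(s)\dd\nu_{x,y}(t).
\]
The divided difference is nonnegative because $N$ is even. Thus, if both
measures are carried by $[-R,R]$, then
\begin{equation}\label{twosided}
    \int t^N\dd\nu_{x,y}\le H_N(x,y)\le R^N+N^2G(x)R^{N-2}.
\end{equation}
By Proposition~\ref{prop:moments}, weak continuity, and the continuity of
$\rho$, this implies $K_n^{1/N}\to Y$.

Consider a compact subset of the interior of $\Gamma$. There is $R<Y$
such that its points with $x\ge0$ satisfy $\rho(x)<R$ and
$h(x,-R)<y<h(x,R)$. At these points $h(x,w)\ne y$ for real $|w|\ge R$, so
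$\nu_{x,y}$ is carried by $[-R,R]$. By \eqref{twosided} and symmetry,
$H_N<K_n$ on the compact set for large $n$.

Next, let $(x,y)$ lie outside $\Gamma$, with $x\ge0$. If $y\ne F(x)$,
then $y=h(x,w)$ for a real $w$ with $|w|>Y$, and $\nu_{x,y}$ has an atom
at $w$. If $y=F(x)$, then $x>A$, and $\supp\nu_{x,y}$ contains
$y_+(x)>Y$. In either case, weak continuity and \eqref{twosided} show
that $H_N>K_n$ near $(x,y)$ for large $n$. The same therefore holds on
every compact subset of the exterior of $\Gamma$.

It remains to control the region near infinity. Differentiating
\eqref{faber} in $y$, we find
\begin{equation}\label{Hy}
    \partial_yH_N=N\int t^{N-1}\dd\nu_{x,y},\qquad
    \partial_y^2H_N=N\int e_{N-1}[t_1,t_2]\dd\nu_{x,y}^{\otimes2}\ge0.
\end{equation}
By \eqref{def:H}, $H_N$ is nondecreasing in $x\ge0$ and nonincreasing in
$x\le0$. In particular, $H_N(x,y)\ge y^N$. Take a square centered at the
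origin with $\Gamma$ in its interior. For large $n$, we have $H_N>K_n$ on
its boundary, and hence everywhere outside it.

Thus the curve $H_N=K_n$ eventually lies in any prescribed neighborhood
of $\Gamma$. Conversely, every disc centered on $\Gamma$ contains both
interior and exterior points, so it meets this curve for large $n$.
Covering $\Gamma$ by finitely many small discs completes the proof.

\section{Results for systems of van der Pol type}\label{sec:vdp}

The key to Theorem~\ref{thm:lower} is the following inequality, which
does not require (H1).

\begin{prop}\label{prop:key}
Let $x>0$. Assume that $F(x)>0$ and that $F(s)\le F(x)$ for
$0\le s\le x$. Then, for every $n\ge1$,
\begin{equation}\label{key}
    P_{n+1}(x)<\frac{2n+1}{2n}\,y_+(x)^2\,P_n(x).
\end{equation}
\end{prop}

\begin{proof}
Put $c=F(x)$ and $R=y_+(x)\ge c>0$. By \eqref{loewner},
\[
    \partial_s\bigl(h(s,w)-c\bigr)^2=-2g(s)+2g(s)\bigl(c-F(s)\bigr)S(s,w).
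\]
Hence
\[
    \bigl(h(x,w)-c\bigr)^2=(w-c)^2-2G(x)+\int\frac{\mathrm d\omega(t)}{w-t},
    \qquad
    \omega:=2\int_0^x\bigl(c-F(s)\bigr)g(s)\,\nu_s\dd s .
\]
By assumption, $\omega$ is a nonnegative measure, and it is carried by
$[y_-(x),R]$. As $w\to R^+$, the left-hand side tends to zero by
\eqref{bijection}. Monotone convergence shows that
$\int(R-t)^{-1}\dd\omega$ is finite. Subtracting the limiting identity,
we obtain
\[
    \bigl(h(x,w)-c\bigr)^2=(w-R)\,W(w),\qquad
    W(w):=w+R-2c-\int\frac{\mathrm d\omega(t)}{(R-t)(w-t)} .
\]
The function $W$ maps the upper half-plane into itself. With principal
branches, it follows that
\[
    T(w):=S(x,w)\sqrt{\frac{w-R}{w+R}}=(w+R)^{-1/2}\,W(w)^{-1/2}
\]
has negative imaginary part there. Moreover, $T$ is holomorphic at
infinity with $wT\to1$, and it is holomorphic and real on $(R,+\infty)$.
Therefore $T(w)=\int(w-t)^{-1}\dd\lambda(t)$ for a probability measure
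$\lambda$ with compact support in $(-\infty,R]$.

We now choose a test polynomial. Write
$(1-\zeta)^{-3/2}=\sum_{j\ge0}b_j\zeta^j$, so that $b_0=1$ and
$b_j=b_{j-1}(2j+1)/(2j)$. Then
\[
    \bigl(2n-(2n+1)\zeta\bigr)(1-\zeta)^{-3/2}=\sum_{j\ge0}q_j\zeta^j,
    \qquad q_0=2n,\quad q_j=\frac{n-j}{j}\,b_{j-1}\quad(j\ge1).
\]
Thus $q_j>0$ for $j<n$, and $q_n=0$. The polynomial
$q(w):=\sum_{j=0}^{n-1}q_jR^{2j}w^{2n-2-2j}$ is positive on $\mathbb R$.
Taking $\zeta=R^2/w^2$, we find
\[
    (w^2-R^2)^{3/2}q(w)=2n\,w^{2n+1}-(2n+1)R^2w^{2n-1}+\mathcal O(1/w).
\]
Compare the coefficients of $1/w$ at infinity in the identity
\[
    S(x,w)\,(w^2-R^2)^{3/2}q(w)=T(w)\,(w+R)^2(w-R)\,q(w).
\]
This gives
\[
    2nP_{n+1}(x)-(2n+1)R^2P_n(x)
    =\int(t+R)^2(t-R)\,q(t)\dd\lambda(t)\le0 .
\]

If equality held, $\lambda$ would be carried by $\{-R,R\}$. An atom at
$R$ is incompatible with the bound $S(x,w)\le1/(w-R)$ for $w>R$. Hence we
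would have $\lambda=\delta_{-R}$ and $S=(w^2-R^2)^{-1/2}$. Then $\nu_x$
would have mean zero, contrary to $F(x)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

On $(0,b]$ we have $F\le0$, so \eqref{rec} gives $(-1)^km_k\ge0$ for all
$k$. All even moments are positive. Keeping a single term of \eqref{rec},
we obtain
\[
    P_n(x)\le m_{2n-4}(x)\int_0^xgF<0,\qquad 0<x\le b,\quad n\ge2.
\]
For $x>b$, the hypotheses of Proposition~\ref{prop:key} hold by (H1).
Hence
\begin{equation}\label{implication}
    P_n(x)\le0\quad\Longrightarrow\quad P_{n+1}(x)<0,\qquad x>0.
\end{equation}

We show by induction that there are points $b=A_1<A_2<\cdots$ such that
$P_n<0$ on $(0,A_n)$, $P_n(A_n)=0$, and $P_n'>0$ on $[A_n,+\infty)$. This
is clear for $P_1=F$. Suppose that it holds up to the index $n$. By
\eqref{implication}, $P_{n+1}<0$ on $(0,A_n]$. On $[A_n,+\infty)$, the
moments $m_0,\dots,m_{2n}$ are all nonnegative and $F'>0$, so \eqref{der}
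gives
\[
    P_{n+1}'\ge F'\,m_{2n}>0 .
\]
Finally, by \eqref{def:P}, the even function $gP_{n+1}$ has zero time
average on the limit cycle. Hence $P_{n+1}$ is positive somewhere in
$(0,A)$. It therefore has exactly one positive zero $A_{n+1}$, and
$A_n<A_{n+1}<A$. This completes the induction.

Since the periodic orbit is unique, $A$ is the only positive zero of $D$.
For all $n$, we have $P_n(b)\le0$ and $P_n>0$ on $(A,+\infty)$. By
Lemma~\ref{lem:sign} and the continuity of $D$,
\begin{equation}\label{signD}
    D<0\ \text{ on }(0,A),\qquad D>0\ \text{ on }(A,+\infty).
\end{equation}
Another application of Lemma~\ref{lem:sign} shows that, for each
$x\in(0,A)$, we have $A_n>x$ for large $n$. Thus $A_n\to A$.

\subsection{Proof of Theorem \ref{thm: upper proof}}\label{thm: upper proof}\leavevmode

We now prove Theorem~\ref{thm:upper}. Let
$v_\pm(x):=|\gamma_\pm(x;A)-F(x)|$ be the values of $|\dot x|$ on the two
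branches of the limit cycle over $[0,A]$. They satisfy
\[
    v_\pm'=\mp F'-\frac g{v_\pm},\qquad v_+(0)=v_-(0),\qquad v_\pm(A)=0 .
\]

We claim that $V:=1/v_++1/v_-$ is strictly increasing on $(0,A)$. First,
\begin{equation}\label{energy}
    (v_+^2-v_-^2)'=-2F'\,(v_++v_-).
\end{equation}
Thus $v_+^2-v_-^2$ increases on $(0,a)$, decreases on $(a,A)$, and
vanishes at $0$ and $A$. Hence $v_+>v_-$ on $(0,A)$, and
\[
    V'=F'\Bigl(\frac1{v_+^2}-\frac1{v_-^2}\Bigr)
    +g\Bigl(\frac1{v_+^3}+\frac1{v_-^3}\Bigr)
\]
is positive on $(0,a]$. On $(a,A)$, we have $v_+'<0$. We also have
$v_-'\le0$ there. Otherwise $v_-F'/g>1$ at some point, and by (H2) this
inequality would persist to the right with $v_-$ increasing, contrary to
$v_-(A)=0$. The claim follows.

Integration of \eqref{def:P} over half of the cycle gives
$\int_0^AgP_nV\dd x=0$. Since $P_n$ changes sign only at $A_n$,
\[
    V(A_n)\,Q_n(A)=\int_0^Ag\,P_n\,\bigl(V(A_n)-V\bigr)\dd x<0 .
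\]
The function $Q_n$ decreases on $(0,A_n)$ and increases afterwards. It
tends to $+\infty$, because $P_n$ is increasing on $[A_n,+\infty)$ and
$G(+\infty)=+\infty$. Hence it has exactly one positive zero $B_n$, and
$B_n>A$. By \eqref{signD} and Lemma~\ref{lem:sign}, for each $x>A$ we
have $Q_n(x)>0$ for large $n$. Thus $B_n\to A$.

Next, \eqref{energy} gives $\int_0^AF'(v_++v_-)\dd x=0$. The sum
$v_++v_-$ is decreasing, so $V/(v_++v_-)$ is strictly increasing. As $F'$
changes sign only at $a$, from negative to positive, we conclude that
\[
    \oint F'(x(t))\dd t=2\int_0^AF'\,V\dd x>0.
\]
Hence the cycle is hyperbolic. If $F$ and $g$ are analytic,
Lemma~\ref{lem:hyp} yields the stated expansions. It also gives
$B_n-B_{n+1}=C/n^2+\mathcal O(n^{-3})$, which is positive for large $n$.

\begin{rmk}
A different sequence of upper bounds, the positive roots of
$\partial_yH_{2n}(x,0)$, is tabulated in \cite{GN1}, where it is
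suggested that they also tend to $A$. This is not the case. Under (H1),
we have $F(A)>0$. For $x$ near $A$, the measure $\nu_{x,0}$ is therefore
carried by $(-\infty,y_+(x)]$, while $\nu_{A,0}$ has an atom to the left
of $-y_+(A)$. By \eqref{Hy} and the proof of Lemma~\ref{lem:sign},
$\partial_yH_{2n}(x,0)<0$ on a fixed neighborhood of $A$ for all large
$n$.
\end{rmk}

\subsection{Proof of Corollary \ref{cor}}

System \eqref{vdp} satisfies (H1) with $a=1$, and also (H2), since
$F'/g=\mu(x-1/x)$. By Theorem~\ref{thm:lower}, the condition $P_n<0$ on
$(0,c]$ is equivalent to $P_n(c)<0$, and also to $A_n>c$. It implies
$A(\mu)>c$. Conversely, suppose that $A(\mu)>c$ on $I$. Since $P_n(c)$ is
a polynomial in $\mu$, the sets $\{\mu>0:P_n(c)<0\}$ are open. By
Theorem~\ref{thm:lower}, they increase with $n$ and cover $I$. By
compactness, one of them contains $I$.

\end{document}
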